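\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Val}{Val}
\newcommand{\Valb}{\Val^{\mathrm b}}
\newcommand{\LL}{\mathbb L}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\gt}{\pi_1^{\LL\text{-}\mathrm{temp}}}
\newcommand{\ga}{\pi_1^{\mathrm{alg}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
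\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[Cospecialization without reduction hypotheses]
{Cospecialization of the $(p')$-tempered fundamental group without reduction hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Lepage constructed cospecialization homomorphisms between prime-to-$p$ tempered fundamental groups for families with semistable or polystable reduction, at discretely valued points. We show that such homomorphisms exist for every proper smooth family, after an admissible blow-up of the model of the base. The dimension, the reduction and the valued fields are arbitrary, and a strict normal crossings divisor may be removed. For an arbitrary family of varieties we obtain functorial cospecialization generically on the base. As a consequence, the fibers of any algebraic family have only finitely many prime-to-$p$ tempered fundamental groups.
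\end{abstract}
\maketitle

\section*{Introduction}

In this paper a \emph{nonarchimedean field} $C$ is complete, algebraically closed and nontrivially valued, and a \emph{variety} is a separated scheme of finite type over a field. A connected variety $X$ over $C$ has finite \'etale covers, and its Berkovich space $X^{\an}$ has topological covers. The tempered fundamental group of Y.~Andr\'e \cite{andre} combines the two. We study the version attached to a set $\LL$ of primes that does not contain the residue characteristic $p\geq 0$ of $C$:
\[\gt(X)=\varprojlim_Y\Gal(Y^\infty/X).\]
Here $Y$ runs through the pointed connected Galois covers of $X$ whose degree is a product of elements of $\LL$, and $Y^\infty$ is the universal topological cover of $Y^{\an}$. This makes sense for singular $X$ too, since $Y^{\an}$ is locally contractible \cite[ch.~14]{HL}. For $\LL=\emptyset$ one gets the topological fundamental group of $X^{\an}$. In general the pro-$\LL$ completion of $\gt(X)$ is $\ga(X)^{\LL}$.

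By Grothendieck's specialization theorem, this completion is constant in a proper smooth family. The tempered group is not. For an elliptic curve it is compact in the case of good reduction, and has a quotient $\ZZ$ in the case of a Tate curve. The natural map goes from the group of the Tate curve to the other one, that is, from the more degenerate fiber to the less degenerate one.

Lepage \cite[th.~0.1]{L1} turned this observation into a theorem for curves, whose groups had been described by S.~Mochizuki \cite{mochi}. He starts with a proper semistable log curve over a base of finite type over a complete discrete valuation ring, and with two discretely valued points of the base. Given a specialization between their log reductions, and a compatible specialization between the points, he constructs a \emph{cospecialization} homomorphism of $\LL$-tempered groups. It is an isomorphism when the log structure of the base does not change. In \cite{L2} he treats polystable fibrations in higher dimension, again at discretely valued points.

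\bigskip

These results presuppose a good model of the family. Our purpose is to remove this hypothesis, together with the discreteness of the valuations and the compatibility condition on the points.

Let $S$ be a scheme and $S^\circ$ an open subset. A \emph{valued point} of $(S,S^\circ)$ is a morphism $\eta:\Spec V\to S$ that maps the generic point into $S^\circ$, where $V$ is a nontrivial valuation ring of an algebraically closed field $F$. Its \emph{reduction} is the image of the closed point. We write $X_\eta$ for the fiber over $F$ of an $S^\circ$-scheme $X$. The point is \emph{analytic} if $V$ is the ring of integers $O_C$ of a nonarchimedean field. A blow-up of $S$ is \emph{admissible} if its center is finitely presented and does not meet $S^\circ$; valued points lift uniquely to it. The basic example is that of a model $S$ of a $p$-adic variety $S^\circ$.

\begin{thm}[th.~\ref{main}]\label{A}
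Let $S$ be a quasi-compact separated scheme and $S^\circ$ a quasi-compact open subset. Let $X\to S^\circ$ be proper and smooth with geometrically connected fibers, and let $U\subset X$ be the complement of a relative strict normal crossings divisor. There are an admissible blow-up $S'\to S$ and a finite partition of $S'$ into locally closed strata with the following property.

Let $\eta_1,\eta_2$ be analytic points of $(S,S^\circ)$ with reductions $s_1,s_2\in S'$, and let $\LL$ be a set of primes invertible at $s_1$ and $s_2$.
\begin{enumerate}[(i)]
\item If $s_2$ specializes to $s_1$, there is a continuous homomorphism
\[\gt(U_{\eta_1})\to\gt(U_{\eta_2})\]
with dense image. On pro-$\LL$ completions it is a composite of Grothendieck's specialization isomorphisms and their inverses. It is an isomorphism if $s_1$ and $s_2$ lie in the same stratum.
\item The two groups are isomorphic whenever $s_1$ and $s_2$ lie in the same stratum.
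\end{enumerate}
\end{thm}

For singular or nonproper families even the algebraic fundamental group jumps, so one has to restrict to a dense open subset of the base. Nothing else is needed. If $T$ is an integral scheme, let $T^+$ be its normalization in an algebraic closure of its function field. The points of $T^+$ play the role of the log geometric points of \cite{L1}.

\begin{thm}[th.~\ref{general} and prop.~\ref{smooth}]\label{B}
Let $S$ be an integral separated scheme of finite type over $\ZZ$. Let $X\to S$ be separated and of finite type, with geometrically connected generic fiber. There are a regular alteration $T$ of $S$ and a strict normal crossings divisor $\partial T\subset T$ with the following property. For every $\LL$, there are topological groups $\Pi(t)$, indexed by the points $t\in T^+$ at which $\LL$ is invertible, such that:
\begin{enumerate}[(i)]
\item $\gt(X_\eta)\simeq\Pi(t)$ for every analytic point $\eta$ of $T^+$ with reduction $t$ and with generic point above $T\setminus\partial T$;
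\item if $t_2$ specializes to $t_1$, there is an outer homomorphism $\Pi(t_1)\to\Pi(t_2)$ with dense image, which induces an isomorphism of pro-$\LL$ completions, and these homomorphisms are compatible with composition;
\item this homomorphism is an isomorphism if $t_1$ and $t_2$ lie above the same components of $\partial T$.
\end{enumerate}
For a family $U\to S^\circ$ as in theorem~\ref{A}, one can arrange that (i) holds for all analytic points with generic point above $S^\circ$.
\end{thm}

Every finitely presented family over an affine scheme comes by base change from a scheme of finite type over $\ZZ$. This leads to a finiteness theorem that is uniform in the field.

\begin{cor}[cor.~\ref{finite}]\label{C}
Let $X\to S$ be a separated morphism of finite presentation, with $S$ quasi-compact. There is an integer $M$ such that, for every $\LL$, the groups $\gt(X_\eta)$ fall into at most $M$ isomorphism classes. Here $C$ runs through all nonarchimedean fields whose residue characteristic is not in $\LL$, and $\eta$ through the points of $S(C)$ with connected fiber.
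\end{cor}

For $\LL=\emptyset$, finiteness in families follows from the theorem of E.~Hrushovski and F.~Loeser on homotopy types \cite[ch.~14]{HL}. Their theorem can be applied to one finite cover at a time, whereas corollary~\ref{C} controls infinitely many covers at once.

The blow-up in theorem~\ref{A} cannot be omitted, even for punctured lines over a smooth base, and neither can the condition $p\notin\LL$; see the remarks at the end. Two limitations should be stated. The homomorphisms of theorem~\ref{A} depend on choices: we prove compatibility with composition on $T^+$, but not on $S'$. Also, when a semistable model is given, the theorem of \cite{L1} names the model of the base and its strata, while ours only asserts that they exist.

\subsection*{}
The proof starts from the Galois alterations of A.~J.~de Jong \cite{dJ2}. V.~Berkovich used them to study the topology of a single space \cite{berk}. F.~Orgogozo used them to study prime-to-$p$ fundamental groups \cite{org1}, and to show that nearby cycles behave well after a modification of the base \cite{org2}. They replace the family, birationally, by the quotient of a log smooth family by a finite group $G$, whose order may be divisible by $p$. We color the boundary in a $G$-invariant way. Then, for all $\LL$-covers simultaneously, the topological covers of the quotient can be read off from the Zariski topology of its special fiber. Descent along envelopes, in the sense of H.~Gillet and C.~Soul\'e \cite{GS}, gives theorem~\ref{B}.

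This argument discards a closed subset of $S^\circ$, and it modifies $S^\circ$ itself. To obtain theorem~\ref{A} we use valuations of arbitrary rank, as in \cite{HL}. We show that in a proper smooth family the tempered group does not change when a valued point is moved infinitesimally into general position. A compactness argument then replaces the alteration by an admissible blow-up.

\subsection*{}
The first section studies torsors on spaces of valuations and proves the invariance under infinitesimal moves. The second constructs colored families and their cospecialization maps. The third proves the results stated above.

\section{Specialization of spaces of valuations}

\subsection{Torsors}
A \emph{torsor} on a topological space means a torsor under a discrete group $\Delta$. A continuous map $f$ is a \emph{$1$-equivalence} if $f^*$ is an equivalence on $\Delta$-torsors for every $\Delta$. A space is \emph{$1$-connected} if its map to a point is a $1$-equivalence, that is, if it is nonempty and connected and all its torsors are trivial. We use the following standard facts.

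\begin{enumerate}[(T1)]
\item An irreducible space is $1$-connected. So is an increasing union of $1$-connected subspaces whose interiors cover it.
\item The quotient of a $1$-connected space by a group with a fixed point is $1$-connected. Indeed, a section of the pullback of a torsor agrees with its translates at the fixed point, hence everywhere.
\item On a cofiltered limit of spectral spaces along spectral maps, torsors and their morphisms come from a finite stage. Consequently a spectral map $f:Z'\to Z$ is a $1$-equivalence over every open subset of $Z$, provided that $f^{-1}(Z_{(z)})$ is $1$-connected for all $z\in Z$. Here $Z_{(z)}$ is the set of generizations of $z$.
\end{enumerate}

\begin{lem}\label{poset}
Let $f:Z\to E$ be a continuous map to a finite $T_0$ space, and put $Z_q=f^{-1}(\overline{\{q\}})$. If every $Z_q$ is nonempty and connected, $f^*$ is fully faithful. If every $Z_q$ is $1$-connected, $f$ is a $1$-equivalence.
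\end{lem}
\begin{proof}
A torsor on $E$ is a family of principal homogeneous sets $\cF_q$, with compatible bijections $\cF_q\to\cF_{q'}$ for $q'\in\overline{\{q\}}$. Its pullback is constant with value $\cF_q$ on $Z_q$. This gives the first assertion. For the second, let $\cF$ be a torsor on $Z$ and put $\cF_q=\cF(Z_q)$. The pullback of this family is isomorphic to $\cF$ on each $Z_q$. These isomorphisms glue, because the $Z_q$ form a finite closed cover.
\end{proof}

\subsection{Monomial regions}
Sets of valuation rings $O$ of a field $K$ carry the Zariski topology, generated by the sets $\{O: f\in O\}$. If $V$ is a valuation ring of a subfield $F$, let $\Val(K/V)$ be the spectral space of those $O$ with $O\cap F=V$. For a reduced $F$-variety $Y$, let $\Val(Y/V)$ be the disjoint union of these spaces over the function fields of the components of $Y$. Valuations are written multiplicatively.

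\begin{lem}\label{cone}
Let $\Lambda$ be an abelian group. Give the set of translation invariant total preorders on $\Lambda$ the topology generated by the sets $\{\lambda\leq 1\}$. A nonempty subspace defined by any family of conditions of the form $\lambda\leq1$ or $\lambda<1$ is spectral and $1$-connected.
\end{lem}
\begin{proof}
Let $\Phi\subset\Lambda$ be finite and symmetric. Let $C_\Phi$ be the set of homomorphisms $\langle\Phi\rangle\to\RR_{>0}$ that satisfy the given conditions with $\lambda\in\Phi$. After taking logarithms, it is convex. Let $E_\Phi$ be the finite space of the sign vectors that it induces on $\Phi$, topologized in the same way as the preorders. A finite system of homogeneous linear inequalities that is solvable in an ordered group is solvable in $\RR$. So our subspace is $\varprojlim E_\Phi$, and it suffices to show that $E_\Phi$ is $1$-connected.

The category of torsors on a finite $T_0$ space does not change when open and closed sets are exchanged. For the exchanged topology, $C_\Phi\to E_\Phi$ is continuous and the preimage of the closure of a point is convex. By lemma~\ref{poset} this map is a $1$-equivalence.
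\end{proof}

Let $V$ be a valuation ring of any field $F$, and let $K=F(t_1,\dots,t_n)$. A \emph{monomial} is an element $at^m$ with $a\in F^\times$ and $m\in\ZZ^n$. A \emph{monomial region} over $V$ is a closed subset of $\Val(K/V)$ defined by a family of conditions $|at^m|<1$.

\begin{prop}\label{region}
A nonempty monomial region $\cR$ is $1$-connected. It contains a valuation for which the $|t_i|$ are multiplicatively independent over the value group of $V$. Such a valuation has the same residue field as $V$, and is determined by the preorder that it induces on the monomials.
\end{prop}
\begin{proof}
A preorder on the group of monomials that extends the preorder of $F^\times$ defines a \emph{monomial valuation}, by $|\sum a_mt^m|=\max|a_mt^m|$. This identifies the subspace $\cR_0\subset\cR$ of monomial valuations with a nonempty space as in lemma~\ref{cone}. We deform $\cR$ into $\cR_0$, imitating the torus action of \cite{berk}.

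Let $z$ be a variable. Let $\mathcal I$ be the space of preorders on $K^\times\times z^{\ZZ}$ that satisfy $z\leq1$ and whose restriction to $K^\times$ comes from a point of $\cR$. The projection $\rho:\mathcal I\to\cR$ is spectral. For $O\in\cR$, the generizations of $O$ in $\cR$ are the preorders on $K^\times$ that satisfy $f\leq 1$ for $f\in O\setminus\{0\}$, $a<1$ for $a\in\m_V\setminus\{0\}$, and the conditions defining $\cR$. By lemma~\ref{cone} and (T3), $\rho$ is a $1$-equivalence. It has two continuous sections: $\sigma_0$, for which $z$ is smaller than every element of $K^\times$, and $\sigma_1$, for which $z$ is equivalent to $1$. Hence $\sigma_0^*\simeq\sigma_1^*$.

A point of $\mathcal I$ defines a valuation of $K(z,u_1,\dots,u_n)$ that is monomial over $K$ and satisfies $|u_i|=1$. Pull it back along the $F$-embedding of $K$ given by $t_i\mapsto t_i(1+zu_i)$. Since $|1+zu_i|=1$, the values of the monomials do not change, and we obtain a continuous map $h:\mathcal I\to\cR$. For a nonzero polynomial $f$ one has $f(t(1+zu))\equiv f(t)$ modulo $z$, so $h\sigma_0$ is the identity. When $|z|=1$, the residues of the $1+zu_i$ are algebraically independent over the residue field of $K$, so $h\sigma_1$ takes its values in $\cR_0$. Thus every torsor and every locally constant function on $\cR$ is a pullback from $\cR_0$, and $\cR$ is $1$-connected.

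Finally, a point of $\cR$ induces a preorder on the torsion-free group $(F^\times/V^\times)\times\ZZ^n$. Refine it by choosing a total order on its kernel. This preserves the order of $F^\times/V^\times$ and all strict inequalities, so the associated monomial valuation lies in $\cR$. For this valuation the terms of a polynomial have distinct values, which implies the last assertions.
\end{proof}

\subsection{Tubes in toroidal schemes}

\begin{lem}\label{tube}
Let $Y$ be an integral quasi-compact separated scheme, and let $c$ be the center map, defined on the valuation rings of its function field that have a center on $Y$. Let $Z\subset Y$ be a normal integral closed subscheme and $\cR$ a closed subset of $c^{-1}(Z)$. Assume that every fiber $\cR_z$, $z\in Z$, is $1$-connected and contains a valuation with residue field $\kappa(z)$. Then $\cR$ is $1$-connected.
\end{lem}
\begin{proof}
Let $Z_i$ be the image of $\cR$ in a proper birational integral model $Y_i$ of $Y$. It is closed, and we give it the reduced structure. Then $\cR=\varprojlim Z_i$, and $h_i:Z_i\to Z$ is proper. The fibers of $h_i$ are connected and have a rational point, so they are geometrically connected. In particular $\cR$ is connected. By proper base change for sheaves of sets \cite[XII.5.1]{sga4}, $h_{i*}\Delta=\Delta$ in the \'etale topology.

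A $\Delta$-torsor on $\cR$ comes from a Zariski torsor $\cF$ on some $Z_i$. Consider the \'etale sheaf $\mathcal G=\varinjlim_j h_{j*}\cF$ on $Z$. The torsor is trivial on $\cR_z$, hence on some $Z_{j,z}$. By proper base change, $\mathcal G$ has a section over $\Spec\kappa(z)$ for every $z$. It is therefore an \'etale $\Delta$-torsor that is trivial at the generic point. As $Z$ is normal, $\mathcal G$ is trivial. A global section of $\mathcal G$ gives a section of $\cF$ over some $Z_j$.
\end{proof}

We refer to \cite{ogus,tsuji} for saturated morphisms. If $P\to Q$ is a local saturated morphism of sharp fs monoids, it is injective, $Q^{\gp}/P^{\gp}$ is free, and $\ZZ[P]\to\ZZ[Q]$ is flat with geometrically reduced fibers. We will also use the following consequence of Serre's criterion and noetherian approximation.
\begin{enumerate}
\item[(N)] A flat finitely presented scheme over a normal domain is normal if its fibers are geometrically reduced and its generic fiber is geometrically normal.
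\end{enumerate}

\begin{dfn}
Let $W$ be a valuation ring, possibly trivial, of an algebraically closed field. A proper $W$-scheme $Y$ of finite presentation is \emph{toroidal} if every point $y$ of the closed fiber has an \'etale neighborhood with residue field $\kappa(y)$ that is smooth over $\Spec(W\otimes_{\ZZ[P]}\ZZ[Q])$, in such a way that the nontrivial elements of $Q$ vanish at $y$. Here $P\to Q$ is a local saturated morphism of sharp fs monoids, and $P$ maps to $W\setminus\{0\}$.
\end{dfn}

A toroidal scheme is normal by (N).

\begin{lem}\label{local}
Let $Y$ be integral and toroidal over $W$, and let $y$ be a point of the closed fiber. Let $R$ be a valuation ring of $\kappa(y)$, possibly trivial, and let $A$ be its preimage in $B=\cO_{Y,y}$. The space of valuation rings of the function field that dominate $A$ is homeomorphic to a nonempty monomial region, over a valuation ring with the same residue field as $A$. The homeomorphism preserves residue fields, and the elements of $Q$ and of $W\setminus\{0\}$ become monomials.
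\end{lem}
\begin{proof}
We first check that the space does not change if $B$ is replaced by a local \'etale extension $B'$ with the same residue field. Write $B'$ as the localization of $B[x]/(g)$ at $(\m_B,x)$, where $g(0)\in\m_B$ and $g'(0)\in B^\times$. If $R$ is not a field, replace $g$ by $g(ax)/(ag'(0))$ for a suitable $a\in A\setminus\m_B$. Then $g'(0)=1$, the other coefficients lie in $\m_A$, and still $g(0)\in\m_B$. The localization of $A[x]/(g)$ at $(\m_A,x)$ is then the preimage $A'$ of $R$ in $B'$. So in all cases $A\to A'$ is local \'etale with trivial residue extension. The local rings of an \'etale algebra over a valuation ring are valuation rings, so the Riemann--Zariski space of $A'$ is obtained from that of $A$ by base change. The two spaces thus have the same closed fiber, with the same residue fields.

We may now assume that $B$ is essentially smooth over $W\otimes_{\ZZ[P]}\ZZ[Q]$. The residue field $k$ of $W$ is algebraically closed. Lift to $B$ a separating transcendence basis $\tau$ of $\kappa(y)/k$, and a regular system of parameters $u$ at $y$ of the fiber of this smooth morphism. Then $(\tau,u)$ is a system of \'etale coordinates. The ring $B$ contains the Gauss valuation ring $W[\tau]_{\m_W[\tau]}$. After replacing $B$ by some $B'$, it contains the local \'etale extension $W_1$ of this ring with residue field $\kappa(y)$. Note that $W_1$ is a valuation ring with the same value group as $W$. Now $B$ is local \'etale, with trivial residue extension, over the local ring at the origin of $(W_1\otimes_{\ZZ[P]}\ZZ[Q])[u]$. So we may assume that it equals this local ring.

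The fraction field of $B$ is then generated over that of $W_1$ by independent variables, namely $u$ and a lift of a basis of $Q^{\gp}/P^{\gp}$. Let $V_1\subset W_1$ be the preimage of $R$, so that $A=V_1+\m_B$. A valuation dominates $A$ if and only if it extends $V_1$ and satisfies $|bx|<1$ whenever $b\in W_1^\times$ and $x$ is one of the $u_i$ or a nontrivial element of $Q$. This is a monomial region. It is nonempty because every local domain is dominated by a valuation ring.
\end{proof}

\subsection{Specialization}
The next lemma is the familiar description of the local rings of a relative Riemann--Zariski space, cf.~\cite{temkin}.

\begin{lem}\label{semival}
Let $A$ be a local ring and $\Sigma$ a multiplicative set of nonzerodivisors. Assume that every finitely generated ideal meeting $\Sigma$ is principal. Then $B=\Sigma^{-1}A$ is local, and $A$ is the preimage of a valuation ring of its residue field. If $\Sigma$ contains a nonunit, then $\m_B=\bigcap_{a\in\Sigma}aA$.
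\end{lem}
\begin{proof}
We may assume that $\Sigma$ contains a nonunit. Then $\mathfrak p=\bigcap aA$ is a proper ideal of $B$. An element of $A\setminus\mathfrak p$ is not divisible by some $a\in\Sigma$, so it divides $a$ and is a unit of $B$. Two such elements generate an ideal meeting $\Sigma$, so one of them divides the other.
\end{proof}

Let $W$ be a valuation ring of an algebraically closed field $F'$, with residue field $F$. Let $V$ be a nontrivial valuation ring of $F$, and $V'\subset W$ its preimage. Let $Y$ be toroidal over $W$, with integral fibers and with $P$ trivial in the charts. Then $Y_F$ is toroidal over $F$. The local ring of $Y$ at the generic point of $Y_F$ is a valuation ring, and composition of valuations gives a continuous map
\[\iota:\Val(Y_F/V)\to\Val(Y_{F'}/V').\]

\begin{prop}\label{move}
The map $\iota$ is a $1$-equivalence.
\end{prop}
\begin{proof}
Put $\Sigma=V'\setminus\m_W$, so that $W=\Sigma^{-1}V'$. By spreading out and Nagata's theorem, $Y$ has an integral proper model over $V'$. Consider its blow-ups along finitely generated ideals containing an element of $\Sigma$, and let $Z$ be the limit of their closed fibers. Taking centers gives a spectral map $r:\Val(Y_{F'}/V')\to Z$. It suffices to show that $r$ and $r\iota$ satisfy the condition of (T3).

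Let $z\in Z$, and let $A$ be the colimit of the local rings of the blow-ups at the images of $z$. Lemma~\ref{semival} applies to $(A,\Sigma)$. Hence $B=\Sigma^{-1}A$ is the local ring of a point $y\in Y$, and $A$ is the preimage of a valuation ring $R$ of $\kappa(y)$. The point $y$ lies in the closed fiber, because $\m_W\subset\bigcap aA=\m_B$. Since $\Sigma$ meets $\m_{V'}$, the space $Z_{(z)}=\Spec(A/\m_{V'}A)$ is a closed subset of $\Spec R$. With its reduced structure it is normal and integral.

Now $r^{-1}(Z_{(z)})$ consists of the valuation rings that contain $A$ and have their center in $Z_{(z)}$. The localization of $A$ at a point of $Z_{(z)}$ is the preimage in $B$ of a localization of $R$. By lemma~\ref{local} and proposition~\ref{region}, lemma~\ref{tube} applies to $Z_{(z)}\subset\Spec A$. So $r^{-1}(Z_{(z)})$ is $1$-connected.

The ring $\iota(O)$ contains $A$ if and only if $O$ contains the image of $A$ in $B/\m_WB=\cO_{Y_F,y}$. This image is the preimage of $R$ in $\cO_{Y_F,y}$. The same argument, applied to $Y_F$, shows that $(r\iota)^{-1}(Z_{(z)})$ is $1$-connected.
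\end{proof}

Let $Y$ be a variety over a nonarchimedean field $C$, with adic space $Y^{\ad}$. If $Y$ is reduced, let $\Valb(Y)$ be the open subset of $\Val(Y/O_C)$ formed by the $O$ such that the valuation ring $O\cdot C$ has a center $y$ on $Y$. Such an $O$ induces a valuation of $\kappa(y)$, which is a point of $Y^{\ad}$.

\begin{cor}\label{adic}
The map $Y^{\ad}\to Y^{\an}$ is a $1$-equivalence. If $Y$ is open in a toroidal $C$-scheme, then so is $\Valb(Y)\to Y^{\ad}$.
\end{cor}
\begin{proof}
We use the comparison of these spaces in \cite{vdPS}. The fiber of $Y^{\ad}$ above $x\in Y^{\an}$ is the closure of $x$, so it is irreducible. It is the intersection of a family of quasi-compact open subsets that is cofinal with the preimages of the neighborhoods of $x$. The first assertion follows by the limit argument of (T3). For the second, take $W=C$ and $V=O_C$ in the preceding proof. Then $Z$ is the adic space of the toroidal scheme, and $\Valb(Y)=r^{-1}(Y^{\ad})$.
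\end{proof}

\section{Cospecialization of strata of colored families}

\subsection{Colored families}
A \emph{base} is a regular integral separated scheme $T$ of finite type over $\ZZ$, with a strict normal crossings divisor $\partial T$ and the associated log structure. We put $T^\circ=T\setminus\partial T$. We fix an algebraic closure $\Omega$ of the function field, and denote by $T^+$ the normalization of $T$ in $\Omega$. The points of $T^+$ above a point of $T$ are conjugate. The local rings of $T^+$ and their integral quotients are normal and strictly henselian, with algebraically closed fraction field. Two points of $T$ or $T^+$ have the \emph{same type} if they lie above the same components of $\partial T$. The connected components of the loci of constant type in $T$ are irreducible; they are the \emph{strata} of $T$.

A \emph{refinement} of $T$ is a base $T'$, with function field in $\Omega$, and an alteration $T'\to T$ mapping $T'^\circ$ into $T^\circ$. By \cite[5.13, 5.15]{dJ2}, every integral separated scheme of finite type over $\ZZ$ has an alteration that is a base whose boundary contains the preimage of a given proper closed subset.

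\begin{dfn}
A \emph{colored family} over $T$ consists of
\begin{itemize}
\item a projective, log smooth and saturated morphism $\cX\to T$ of fs log schemes, with $\cX_\Omega$ irreducible;
\item an action of a finite group $G$ on $\cX$ over $T$;
\item $G$-invariant global sections $e_1,\dots,e_n$ of $\overline M_{\cX}$, the \emph{colors}, such that every element of a stalk of $\overline M_{\cX}$ has a positive multiple in the submonoid generated by the $e_i$ and by $\overline M_T$.
\end{itemize}
\end{dfn}

This notion is stable under refinement of $T$. We write $\cX^\circ$ for the locus where the log structure is trivial, and call its complement the boundary.

\begin{prop}\label{exist}
Let $\cW\to T$ be proper and $\cD\subset\cW$ a closed subscheme. Let $Z\subset\cW_\Omega$ be an integral closed subscheme that is not contained in $\cD_\Omega$. After refining $T$, there are a colored family $(\cX,G)$ and a $G$-invariant $T$-morphism $\cX\to\cW$ such that:
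\begin{enumerate}[(i)]
\item $\cX_\Omega$ maps onto $Z$, and $\Omega(\cX_\Omega)^G$ is a finite purely inseparable extension of $\Omega(Z)$;
\item the preimage of $\cD$ is a Cartier divisor supported on the boundary.
\end{enumerate}
\end{prop}
\begin{proof}
After a refinement, $Z$ is defined over the function field of $T$. Take its closure, blow up $\cD$ and use Chow's lemma. We may thus assume that $\cW$ is integral and projective, that $\cW_\Omega=Z$, and that $\cD$ is a Cartier divisor. If $Z$ is a point, take a refinement that dominates $\cW$ and whose boundary contains the preimage of $\cD$, and let $\cX$ be this refinement.

Otherwise we apply de Jong's theorem \cite[th.~5.9]{dJ2}. It gives compatible alterations $\cX_0\to T$ and $\cX_d\to\cW$, and a tower $\cX_d\to\dots\to\cX_0$ of projective semistable curves with disjoint sections in their smooth loci. Starting from a suitable proper closed subset of $\cX_0$, define the boundary of $\cX_i$ as the union of the sections and of the preimage of the boundary of $\cX_{i-1}$. Then each curve is smooth outside the boundary of its base, and the preimage of $\cD$ lies in the boundary of $\cX_d$. Moreover a finite group acts on all these data, trivially on $\cW$ and $T$, and its invariants in the function field of $\cX_d$ are purely inseparable over the function field of $\cW$. Let $G$ be the subgroup that acts trivially on $\cX_0$. Pull everything back to a refinement of $T$ that dominates $\cX_0$ and its boundary. Then (i) and (ii) hold. Over a log regular base, such a curve is log smooth for the boundary just described \cite[exp.~VI, 1.9]{gabber}. So we get a projective log smooth morphism $\cX\to T$.

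The functorial resolution of log regular schemes \cite[exp.~VIII, \S3.4]{gabber} gives a $G$-equivariant sequence of log blow-ups after which $\cX$ is regular and its boundary has normal crossings. Blow up the strata of the boundary in order of decreasing codimension, as in \cite[7.2]{dJ1}. The boundary becomes a union of regular $G$-stable divisors, one for each codimension. Their classes $e_i$ generate $\overline M_{\cX}$. The morphism $\cX\to T$ is still log smooth.

It remains to make it saturated, which we do as in \cite[\S\S4--5]{AK}. If $\partial T$ has $r$ components, the cones dual to the stalks of $\overline M_{\cX}$ map to $\RR_{\geq0}^r$, and only finitely many such maps occur. Choose a regular projective subdivision of $\RR_{\geq0}^r$ in which the image of every face of these cones is a union of cones. Make the fs base change along the corresponding log blow-up of $T$. Every cone now maps onto a cone. So the associated toric morphisms are equidimensional, with Cohen--Macaulay source and regular target. They are flat, and $\cX\to T$ is integral. An integral morphism $P\to Q$ of fs monoids becomes saturated after fs base change along multiplication by some integer $m$ on $P$ \cite[A.4.2]{IKN}. Choose one $m$ for all the stalks. Finally make the fs base change to a refinement on which local equations of the components of $\partial T$ are $m$th powers. These base changes preserve the condition on the colors.
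\end{proof}

\subsection{K\'et covers and their strata}\label{setting}
From now on we fix a set of primes $\LL$, and we only consider points and valued points whose residue characteristic is not in $\LL$. The bases, families and blow-ups that we construct will not depend on $\LL$. As in \cite{L1}, k\'et stands for Kummer \'etale.

Let $(\cX,G)$ be a colored family. Consider a torsor over $\cX^\circ_\Omega$ under a finite $\LL$-group, with a lift of the action of $G$. Let $\cY$ be the normalization of $\cX\times_TT^+$ in this torsor, and put
\[\cZ=\cY/G.\]

\begin{lem}\label{ket}
Let $A$ be the local ring of a point $t\in T^+$. There are a k\'et morphism $T_1\to T$, a $T$-morphism $\Spec A\to T_1$ and a k\'et cover $\cY_1$ of $\cX\times_TT_1$, saturated over $T_1$, such that $\cY_A=\cY_1\times_{T_1}\Spec A$.
\end{lem}
\begin{proof}
Choose a complete discrete valuation ring $O_K$ over $T$ and an injective local $T$-morphism $A\to O_{\overline K}$. To find one, dominate the local ring of $T$ below $t$ by a discrete valuation ring and use the conjugacy of the points of $T^+$. This also shows that \emph{$t$ is the reduction of an analytic point above the generic point of $T^+$}.

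Let $s$ be the closed log point of $\Spec O_K$, and $\bar s$ the log geometric point given by $O_{\overline K}$. For a proper saturated morphism with locally noetherian base, restriction identifies the k\'et $\LL$-covers defined over some k\'et neighborhood of $\bar s$ with the log geometric k\'et $\LL$-covers of the fiber at $s$ \cite[cor.~1.17]{L1}. We apply this over $T$ and over $O_K$. Since $\cX$ is log smooth, the latter covers are identified with the $\LL$-covers of $\cX^\circ_{\overline K}$ by a theorem of M.~Kisin (\cite{kisin}, \cite[th.~1.12]{L1}), and hence with those of $\cX^\circ_\Omega$. So the torsor extends to a k\'et cover $\cY_1$ over a k\'et neighborhood $T_1$ of $\bar s$ in $T$. After replacing $T_1$ by a finer k\'et neighborhood, $\cY_1\to T_1$ is saturated \cite[\S1.1]{L1}.

The ring $A$ is strictly henselian and contains all roots of its elements, so $\Spec O_{\overline K}\to T_1$ factors through $\Spec A$. The pullback of $\cY_1$ to $A$ is finite over $\cX_A$ and normal by (N). It is therefore $\cY_A$.
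\end{proof}

The stalks of $\overline M_{\cY_1}$ satisfy the same condition with respect to the colors as those of $\overline M_{\cX}$. For $y\in\cY$, let $I(y)$ be the set of $i$ such that $e_i$ is nonzero at the image of $y$ in $\cX$. A \emph{stratum} of a fiber $\cY_t$ is a connected component $q$ of a locus on which $I(y)$ has a constant value $I(q)$.

Let $t_2$ specialize to $t_1$ in $T^+$. Let $A'$ be the local ring at $t_1$ of the closure of $t_2$, and write $[t_1,t_2]=\Spec A'$. For a stratum $q$ of $\cY_{t_2}$, let $\bar q$ be its closure in $\cY_{[t_1,t_2]}$, with the reduced structure. The next lemma is the analog of the cospecialization of strata of \cite[\S6]{berk} and \cite{L2}.

\begin{lem}\label{strata}
\begin{enumerate}[(i)]
\item The scheme $\bar q$ is integral and normal, and its fiber at $t_1$ is nonempty and connected. This fiber is irreducible if $t_1$ and $t_2$ have the same type.
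\item If $q\neq q'$ and $I(q)=I(q')$, then $\bar q\cap\bar q'=\emptyset$.
\item For every $y\in\cY_{[t_1,t_2]}$ there is a stratum $\psi(y)$ of $\cY_{t_2}$ such that $y\in\bar q$ if and only if $\psi(y)\subset\bar q$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal U$ be the strict localization of $\cY_{[t_1,t_2]}$ at a point $y$. Let $P\to Q$ be the morphism of stalks of $\overline M$ at $y$ given by lemma~\ref{ket}. As $Q^{\gp}/P^{\gp}$ is free, it lifts to a chart, and $\mathcal U$ is a strict localization of a smooth scheme over $A'\otimes_{\ZZ[P]}\ZZ[Q]$ \cite[IV.3.3.1]{ogus}. Let $P_2$ be the face of $P$ formed by the elements that do not vanish at $t_2$.

Let $H$ be a face of $Q$ with $H\cap P=P_2$, and let $\mathcal U^H$ be the closed subscheme defined by $Q\setminus H$. It is a strict localization of a smooth scheme over $A'\otimes_{\ZZ[P_2]}\ZZ[H]$. This algebra is a retract of $A'\otimes_{\ZZ[P]}\ZZ[Q]$, so it is flat with geometrically reduced fibers. Its fibers at the points where $P_2$ is invertible are normal toric varieties. By (N), $\mathcal U^H$ is normal, hence integral.

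For $y'\in\mathcal U$, let $H(y')$ be the face of the elements of $Q$ that are invertible at $y'$. The point $y'$ lies above $t_2$ if and only if $H(y')\cap P=P_2$. By the condition on the colors, a face of $Q$ is determined by its intersection with $P$ and by the colors it contains. So, above $t_2$, $I(y')$ and $H(y')$ determine each other. The locus $\{H(y')=H\}$ is dense in $\mathcal U^H$, hence irreducible. It follows that the strata $q$ with $y\in\bar q$ correspond bijectively to the faces $H$ with $H\cap P=P_2$, that they have distinct sets $I(q)$, and that the preimage of $\bar q$ in $\mathcal U$ is $\mathcal U^H$.

This proves (ii), and that $\bar q$ is normal, hence integral. There is at least one such face $H$, by flatness. The intersection of all of them gives $\psi(y)$. The fiber of $\bar q$ at $t_1$ is nonempty and connected, because $\bar q$ is proper over the henselian ring $A'$. If the types agree, $P_2$ is trivial, so this fiber is also normal.
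\end{proof}

Let $E_t$ be the finite set of strata of $\cY_t$. It is a $T_0$ space in which the closure of $q$ consists of the strata contained in $\bar q$. By lemma~\ref{strata}, $\psi:\cY_{[t_1,t_2]}\to E_{t_2}$ is continuous and $G$-equivariant.

\begin{prop}\label{cosp}
The maps $\cZ_t\to E_t/G$ and $\cZ_{t_2}\to\cZ_{[t_1,t_2]}$ are $1$-equivalences. Restriction of torsors from $\cZ_{[t_1,t_2]}$ to $\cZ_{t_1}$ is fully faithful. It is an equivalence if $t_1$ and $t_2$ have the same type.
\end{prop}
\begin{proof}
The spaces $\cZ_{t_2}$, $\cZ_{[t_1,t_2]}$ and $\cZ_{t_1}$ map to $E_{t_2}/G$. The preimages of the closure of the class of $q$ are the images of $\bar q_{t_2}$, $\bar q$ and $\bar q_{t_1}$. The first two are irreducible. The third is nonempty and connected, and irreducible if the types agree. Now apply lemma~\ref{poset}.
\end{proof}

\subsection{Strata and valuations}

\begin{prop}\label{compare}
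Let $\Spec V\to T^+$ be a valued point with generic point above $T^\circ$ and with reduction $t$. Let $F$ be the fraction field of $V$.
\begin{enumerate}[(i)]
\item The center map $\Val(\cY_F/V)/G\to\cZ_t$ is a $1$-equivalence.
\item Assume that $V=O_C$. Let $\cD$ be a $G$-invariant effective Cartier divisor on $\cX$ supported on the boundary, and let $Y\subset\cY_C$ be the complement of its preimage. Then $\Valb(Y)/G\to\cZ_t$ and $Y^{\ad}/G\to\cZ_t$ are $1$-equivalences.
\end{enumerate}
\end{prop}
\begin{proof}
First, $\cY_V$ and $\cY_F$ are toroidal. Indeed, because of the colors, the Galois group of $\kappa(y)$ acts trivially on the stalk $Q$ at a point $y$. By Hilbert's theorem 90, the chart used in lemma~\ref{strata} exists over the henselization at $y$.

(i) Let $k$ be the residue field of $V$. For $q\in E_t$, let $Z\subset\cY_k$ be the base change of the closure of $q$ in $\cY_t$. It is normal and integral by lemma~\ref{strata}. Let $\cR\subset\Val(\cY_F/V)$ be the set of valuations with center in $Z$, and let $G_q$ be the stabilizer of $q$. By lemma~\ref{strata}(ii), distinct translates of $Z$ under $G$ are disjoint. So the preimage in $\Val(\cY_F/V)/G$ of the closure of the class of $q$ is $\cR/G_q$. By lemma~\ref{poset}, proposition~\ref{cosp} and (T2), it suffices to show that $\cR$ is $1$-connected and that $G_q$ has a fixed point in it.

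The first assertion follows from lemma~\ref{local}, proposition~\ref{region} and lemma~\ref{tube}. For the second, let $z$ be the generic point of $Z$. In the description of $\cR_z$ in the proof of lemma~\ref{local} there are no variables $u$, and $V_1=W_1$ has the same value group as $V$. Take $O\in\cR_z$ as in proposition~\ref{region}. Among the valuations with center $z$, it is determined by the preorder that it induces on the group generated by $F^\times$ and $Q$. By the condition on the colors, it is already determined by the preorder on the group generated by $F^\times$ and local equations of the $e_i$. The group $G_q$ fixes $z$ and $F$, and it fixes these equations up to units at $z$. So it fixes $O$.

(ii) Let $f$ denote a local equation of $\cD$; up to a unit it is a monomial in each chart. For $a\in C^\times$, let $\cR(a)$ be the closed subset of $\cR$ where $|a|<|f|$. As $|a|$ tends to $0$, these sets increase and their interiors cover $\cR\cap\Valb(Y)$.

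The region $\cR_z$ is defined by finitely many strict inequalities between the values of the variables, with constants in $|C^\times|$. They have a solution in an ordered extension of this nontrivial divisible group, hence in the group itself. The corresponding monomial valuation lies in $\cR(a)$ for small $|a|$. For such $a$, the image of $\cR(a)$ in $Z$ is closed and contains $z$. So all the fibers of $\cR(a)\to Z$ are nonempty monomial regions. As in (i), $\cR(a)$ is $1$-connected and contains a fixed point of $G_q$. By (T1), the same holds for $\cR\cap\Valb(Y)$. Hence $\Valb(Y)/G\to\cZ_t$ is a $1$-equivalence.

This map factors through $g:\Valb(Y)/G\to Y^{\ad}/G$, so $g^*$ is essentially surjective. Torsors on a quotient by $G$ form a full subcategory of the $G$-equivariant torsors, so $g^*$ is fully faithful by corollary~\ref{adic}. Thus $g$, and then $Y^{\ad}/G\to\cZ_t$, are $1$-equivalences.
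\end{proof}

\begin{cor}\label{bounded}
For every integral variety $Y$ over a nonarchimedean field $C$, the inclusion $\Valb(Y)\to\Val(Y/O_C)$ is a $1$-equivalence.
\end{cor}
\begin{proof}
A compactification of $Y$ and its boundary come from a proper scheme $\cW$ and a closed subscheme $\cD$ over a finitely generated subring of $O_C$. Let $\Omega$ be the algebraic closure of its fraction field in $C$. Alter this ring into a base $T$ and apply proposition~\ref{exist}. By the valuative criterion, $\Spec O_C$ lifts to $T^+$. Let $Y'$ be the preimage of $Y$ in $\cX_C$. Then $\Val(Y/O_C)=\Val(\cX_C/O_C)/G$ and $\Valb(Y)=\Valb(Y')/G$. Apply both parts of proposition~\ref{compare} to the trivial cover.
\end{proof}

\section{Cospecialization of tempered fundamental groups}

\subsection{Towers}
Let $\Gamma$ be a profinite group. A \emph{tower} is a projective system of spaces $Z_N$, indexed by the open normal subgroups $N$ of $\Gamma$, with compatible actions of the groups $\Gamma/N$. We also allow $Z_N$ to be a semisimplicial space $Z_{N,\bullet}$ with terms in degrees $0,1,2$. A torsor on such an object is a torsor on $Z_{N,0}$, with an isomorphism between its two pullbacks to $Z_{N,1}$ that satisfies the cocycle condition on $Z_{N,2}$. A morphism of towers is an \emph{equivalence} if it is a $1$-equivalence for every $N$.

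Let $X$ be a connected variety over a nonarchimedean field, and $\Gamma=\ga(X)^{\LL}$. Its Galois covers $Y_N$ give a tower $(Y_N^{\an})$. We call a tower \emph{tempered} if it is joined to one of these by a chain of equivalences.

In a tempered tower, each $Z_N$ carries a universal $\Gamma/N$-equivariant torsor $\widetilde Z_N$, under a group $\pi_N\simeq\Gal(Y_N^\infty/X)$. Every equivariant torsor is induced from it. Since $\Gamma$ is topologically finitely generated \cite{org1}, we can restrict $N$ to a cofinal sequence. Choose transition maps between the $\widetilde Z_N$. The resulting maps between the $\pi_N$ are surjective, and we call $\varprojlim\pi_N$ the \emph{group of the tower}. The group of $(Y_N^{\an})$ is $\gt(X)$.

Let $(Z_N)\to(Z'_N)$ be a morphism of tempered towers. At level $N$, its lifts to the universal torsors form a principal homogeneous set under $\pi'_N$. By surjectivity they can be chosen compatibly, and two such choices differ by an element of $\varprojlim\pi'_N$. So the group of a tower is a functor to topological groups with outer homomorphisms, compatible with the projections to $\Gamma$. An equivalence induces an isomorphism. If pullback of torsors is fully faithful at every level, then every $\pi_N\to\pi'_N$ is surjective, and the induced homomorphism has dense image.

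\subsection{Arbitrary families}
Topological covers do not descend along arbitrary proper hypercoverings of varieties: the nerve of a finite \'etale cover also sees that cover. They do descend along envelopes.

Let $X_\bullet\to X$ be a semisimplicial scheme with terms $X_0,X_1,X_2$ proper over $X$. Let $X_\triangle$ be the scheme of triples of points of $X_1$ that form the boundary of a triangle. We call $X_\bullet$ an \emph{envelope} if the morphisms
\[X_0\to X,\qquad X_1\to X_0\times_XX_0,\qquad X_2\to X_\triangle\]
are surjective on points with values in any perfect field. This is stable under base change.

\begin{lem}\label{descent}
If $Y_\bullet\to Y$ is an envelope of a variety over a nonarchimedean field, then $Y_\bullet^{\an}\to Y^{\an}$ is a $1$-equivalence.
\end{lem}
\begin{proof}
The map $Y_0^{\an}\to Y^{\an}$ is a proper surjection of locally compact Hausdorff spaces, so torsors descend along it. The map from $Y_1^{\an}$ to the \emph{topological} fiber product $Y_0^{\an}\times_{Y^{\an}}Y_0^{\an}$ is also proper and surjective. Let $(\cF,\phi)$ be a torsor on $Y_\bullet^{\an}$. A point $e\in Y_1^{\an}$ with ends $a,b$ gives a bijection $\phi_e:\cF_a\to\cF_b$. It suffices to show that $\phi_e$ depends only on $(a,b)$, and that these bijections satisfy the cocycle condition.

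Fix $y\in Y^{\an}$, and lift it to a point $o$ of $Y_0$ with values in the perfect closure of the completed residue field $\mathcal H(y)$. For every $a\in Y_0^{\an}$ above $y$, choose a point $e_a$ of $Y_1$ from $o$ to $a$, with values in the perfect closure of $\mathcal H(a)$. Let $e\in Y_1^{\an}$ lie above $y$, with ends $a,b$. Over the perfect closure of $\mathcal H(e)$, the points $e_a,e,e_b$ form a point of $Y_\triangle$. It lifts to $Y_2$. Hence $\phi_e=\phi_{e_b}\phi_{e_a}^{-1}$, which proves both assertions.
\end{proof}

A \emph{cospecialization functor} on $T^+$ will mean a family of groups $\Pi(t)$ and of outer homomorphisms that satisfies (ii) and (iii) of theorem~\ref{B}.

\begin{thm}\label{general}
Let $S$ be an integral separated scheme of finite type over $\ZZ$, and let $X\to S$ be separated and of finite type, with geometrically connected generic fiber. There is a base $T$ altering $S$ and, for every $\LL$, a cospecialization functor $\Pi$ on $T^+$ such that $\gt(X_\eta)\simeq\Pi(t)$ for every analytic point $\eta$ of $T^+$ with generic point above $T^\circ$ and with reduction $t$.
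\end{thm}
\begin{proof}
Choose a compactification $\overline X\to S$ of $X$, and a closed subscheme $\cD$ with support $\overline X\setminus X$. Start with any base $T$ altering $S$. We will refine it finitely many times.

\smallskip
\emph{Step 1: an envelope.} Let $\cW$ be proper over $\overline X_T$, and let $\cW'$ be the preimage of $X$. By proposition~\ref{exist} and noetherian induction, we can partition $\cW'_\Omega$ into finitely many integral locally closed subschemes $Z_j$, and find colored families $(\cX_j,G_j)$ mapping to $\cW$, with the following properties. The preimage of $\cD$ in $\cX_j$ is a Cartier divisor supported on the boundary. The morphism $\cX_{j,\Omega}/G_j\to\overline Z_j$ is finite, radicial and surjective over $Z_j$. The partition and the last property extend over a dense open subset of the base. So after a refinement, $\coprod\cX_j/G_j\to\cW$ is surjective on the points of $\cW'_{T^\circ}$ with values in perfect fields.

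Apply this successively to $\overline X_T$, to $\cW_0\times_{\overline X_T}\cW_0$ and to $\cW_\triangle$, where $\cW_0,\cW_1,\cW_2$ are the schemes so produced. We obtain a semisimplicial scheme $\cW_\bullet$, proper over $\overline X_T$, whose restriction $X_\bullet$ to $X_{T^\circ}$ is an envelope. Each $\cW_n$ is a disjoint union of base changes of quotients $\cX/G$ of colored families. Recall that the formation of such a quotient commutes with flat base change, and with any base change up to universal homeomorphism.

\smallskip
\emph{Step 2: finite covers.} After another refinement, the following holds for every point $x\in T^+$ above $T^\circ$, with local ring $B$: restriction identifies the $\LL$-covers of $X_B$ with those of any geometric fiber over $\Spec B$. This is a standard consequence of alterations, cf.~\cite{org1}. Indeed, by \cite[th.~4.1]{dJ1} and spreading out, we may assume that $X_{T^\circ}$ has a truncated proper hypercovering by complements of relative normal crossings divisors in proper smooth $T^\circ$-schemes. The assertion holds for torsors under finite $\LL$-groups on each term \cite[XIII.2.9]{sga1}, and these torsors descend along proper surjections \cite[IX.4.12]{sga1}.

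Put $\Gamma=\ga(X_\Omega)^{\LL}$, and let $Y_N$ be the corresponding Galois covers of $X_\Omega$. They extend to covers $Y_{N,B}$ of $X_B$. For $\eta$ as in the statement, the fibers $Y_{N,\eta}$ are the Galois $\LL$-covers of $X_\eta$.

\smallskip
\emph{Step 3: comparison.} Let $\cZ_{N,n}$ be the normalization of $\cW_n\times_TT^+$ in $Y_N\times_{X_\Omega}X_{n,\Omega}$. It is a disjoint union of schemes $\cZ$ as in \S\ref{setting}. By the functoriality of relative normalization, the $\cZ_{N,\bullet}$ form a tower of semisimplicial schemes over $T^+$. Over $B$, the part of $\cZ_{N,n}$ above $X$ maps to $Y_{N,B}\times_{X_B}X_{n,B}$ by a universal homeomorphism, compatibly with the faces and with $\Gamma$.

Let $Y_{N,\bullet,\eta}$ be the envelope of $Y_{N,\eta}$ induced by $X_\bullet$. Taking centers, we get morphisms of towers
\[(Y_{N,\eta}^{\an})\longleftarrow(Y_{N,\bullet,\eta}^{\an})\longleftarrow(Y_{N,\bullet,\eta}^{\ad})\longrightarrow(\cZ_{N,\bullet,t}).\]
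They are equivalences, by lemma~\ref{descent}, corollary~\ref{adic} and proposition~\ref{compare}(ii) respectively. Every $t\in T^+$ is the reduction of such an $\eta$, as we saw in the proof of lemma~\ref{ket}. So the tower $(\cZ_{N,\bullet,t})$ is tempered. Let $\Pi(t)$ be its group; then $\gt(X_\eta)\simeq\Pi(t)$.

\smallskip
\emph{Step 4: cospecialization.} If $t_2$ specializes to $t_1$, consider the inclusions
\[(\cZ_{N,\bullet,t_1})\longrightarrow(\cZ_{N,\bullet,[t_1,t_2]})\longleftarrow(\cZ_{N,\bullet,t_2}).\]
By proposition~\ref{cosp}, the second is an equivalence. The first is fully faithful on torsors, and is an equivalence if the types agree. This gives $\Pi(t_1)\to\Pi(t_2)$, with dense image and compatible with the maps to $\Gamma$, which is the pro-$\LL$ completion of both groups. It is an isomorphism if the types agree. If $t_3$ specializes to $t_2$, then $[t_1,t_3]$ contains $[t_1,t_2]$ and $[t_2,t_3]$. This proves the compatibility with composition.
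\end{proof}

\begin{cor}\label{finite}
Let $X\to S$ be separated and of finite presentation, with $S$ quasi-compact. Consider the connected fibers $X_\eta$ over all nonarchimedean fields whose residue characteristic is not in $\LL$. The number of isomorphism classes of the groups $\gt(X_\eta)$ is finite, and is bounded independently of $\LL$.
\end{cor}
\begin{proof}
We may assume that $S$ is affine, then of finite type over $\ZZ$, and then integral. By noetherian induction it suffices to treat a dense open subset. If the geometric generic fiber is empty or disconnected, so are the geometric fibers over such a subset. Otherwise, replace $S$ by a compactification over $\ZZ$ and apply theorem~\ref{general}. By the valuative criterion, every point $\eta\in S(C)$ outside the image of $\partial T$ lifts to an analytic point of $T^+$. Let $t$ be its reduction, and let $\xi$ be the generic point of the stratum of $T$ below $t$.

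By going down, $t$ has a generization $\tau$ above $\xi$, and $\Pi(t)\simeq\Pi(\tau)$. The isomorphism class of $\Pi(\tau)$ depends only on $\xi$. Indeed, a fixed analytic point of $(T,T^\circ)$ with reduction $\xi$ has a lift with reduction $\tau$, whatever $\tau$ is. So the number of groups obtained is at most the number of strata of $T$.
\end{proof}

\subsection{Proper smooth families}
Let $U\subset X\to S^\circ\subset S$ be as in theorem~\ref{A}, with $S$ of finite type over $\ZZ$. To a valued point $\eta:\Spec V\to S$ of $(S,S^\circ)$, of any rank, we attach the tower $(\Val(Y/V))$, where $Y$ runs through the pointed Galois $\LL$-covers of $U_\eta$. The next proposition, applied to an irreducible component of $S$, shows that this tower is tempered. We denote its group by $\pi(\eta)$.

\begin{prop}\label{smooth}
Assume that $S$ is integral and $S^\circ$ nonempty. There is a base $T$ altering $S$ and, for every $\LL$, a cospecialization functor $\Pi$ on $T^+$ with the following property. Let $\eta$ be a valued point of $T^+$ with generic point above $S^\circ$ and with reduction $t$. Then its tower is tempered, and $\pi(\eta)\simeq\Pi(t)$. If $\eta$ is analytic, then $\pi(\eta)\simeq\gt(U_\eta)$.
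\end{prop}
\begin{proof}
Let $\cW$ be a compactification of $X$ over $S$, and $\cD$ the complement of $U$. Pull them back to a base altering $S$, and apply proposition~\ref{exist} to $Z=X_\Omega$. We get a base $T$ and a colored family $(\cX,G)$. Put $\Gamma=\ga(U_\Omega)^{\LL}$, with Galois covers $Y_N$. Let $\cY_N$ and $\cZ_N$ be the schemes attached in \S\ref{setting} to the pullback of $Y_N$ to $\cX^\circ_\Omega$.

Let $\eta:\Spec V\to T^+$ be given. Let $F$ be the fraction field of $V$, let $x$ be the image of $\Spec F$, and put $B=\cO_{T^+,x}$. The point $x$ may lie above $\partial T$. However, by Grothendieck's specialization theorem and Abhyankar's lemma \cite[XIII.2.9, XIII.5.5]{sga1}, $Y_N$ extends to a k\'et cover $\overline Y_N$ of $X_B$, for the log structure given by $X\setminus U$. Its geometric fibers are integral, and the open parts $Y_{N,\eta}$ are the Galois $\LL$-covers of $U_\eta$. The pullback of $\overline Y_N$ to a valuation ring of an algebraically closed field is toroidal with $P$ trivial. The reason is the same as in proposition~\ref{compare}, with the components of $X\setminus U$ in place of the colors.

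Choose a valuation ring of $\Omega$ that dominates $B$ and has residue field $\kappa(x)$. Form its Gauss extension with respect to variables indexed by a transcendence basis of $F/\kappa(x)$, and extend it to an algebraic closure $F'$. We obtain a valuation ring $W$ of $F'\supset\Omega$ that dominates $B$ and has residue field $F$. The preimage $V'\subset W$ of $V$ defines a valued point of $T^+$. It lies above the generic point, and its reduction is $t$. We have morphisms of towers
\[(\Val(Y_{N,\eta}/V))\overset{\iota}{\longrightarrow}(\Val(Y_{N,F'}/V'))=(\Val(\cY_{N,F'}/V')/G)\longrightarrow(\cZ_{N,t}).\]
The equality comes from proposition~\ref{exist}(i). The arrows are equivalences by propositions~\ref{move} and~\ref{compare}(i). If $\eta$ is analytic, corollaries~\ref{adic} and~\ref{bounded} also give equivalences
\[(Y_{N,\eta}^{\an})\longleftarrow(\Valb(Y_{N,\eta}))\longrightarrow(\Val(Y_{N,\eta}/O_C)).\]
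Every $t$ is the reduction of an analytic point, so all these towers are tempered. Let $\Pi(t)$ be the group of $(\cZ_{N,t})$. Step 4 of the proof of theorem~\ref{general} makes $\Pi$ into a cospecialization functor.
\end{proof}

This completes the proof of theorem~\ref{B}. Note that on pro-$\LL$ completions, $\pi(\eta)\simeq\Pi(t)$ is Grothendieck's isomorphism $\ga(U_\eta)^{\LL}\simeq\ga(U_\Omega)^{\LL}$.

\smallskip
It remains to pass from $T$ to an admissible blow-up of $S$. Flattening is not available, since $T\to S$ need not be flat over $S^\circ$. We use a substitute. Its proof, by compactness of the constructible topology, is modeled on that of a lemma of O.~Gabber in \cite{org2}.

Let $S$ be noetherian, let $S^\circ$ be the complement of an effective Cartier divisor, and let $T\to S$ be proper. For an admissible blow-up $S_1$, let $T[S_1]$ be the schematic closure of the preimage of $S^\circ$ in $T\times_SS_1$. A \emph{witness} for a point $s\in S_1$ is a valued point $\Spec V\to S_1$ of $(S_1,S^\circ)$, with reduction $s$, such that the closed fiber of $T[S_1]\times_{S_1}\Spec V$ lies in the closure of the generic fiber.

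\begin{lem}\label{witness}
There is an admissible blow-up $S'$ such that, for every $s'\in S'$, the image of $s'$ in some admissible blow-up dominated by $S'$ has a witness.
\end{lem}
\begin{proof}
Suppose that $s\in S_1$ has a witness $V$. Let $E$ be a dense open subset of the reduced closure of $s$ such that $T[S_1]\times_{S_1}E$ is flat over $E$. Then every $s''\in E$ has a witness. Indeed, choose a valuation ring of the residue field of $V$ that dominates $\cO_{E,s''}$, and compose it with $V$. By flatness, the new closed fiber lies in the closure of the old one.

The limit $\mathfrak S$ of all admissible blow-ups is compact for the constructible topology, and it maps onto each of them. By the preceding paragraph, it now suffices to show that every point of $\mathfrak S$ has an image with a witness. Finitely many blow-ups $S_1$ will then be enough, and we can take for $S'$ one that dominates them.

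Let $A$ be the local ring of a point of $\mathfrak S$, and $\varpi$ a local equation of the divisor. Lemma~\ref{semival} applies to the powers of $\varpi$. So $B=A[1/\varpi]$ is local, and $V=A/\m_B$ is a valuation ring of its residue field. Let $T_A$ be the closed subscheme of $T\times_S\Spec A$ defined by the $\varpi$-power torsion. Since $\m_B=\varpi\m_B$, the scheme $T_A\otimes_AV$ has no $\varpi$-torsion either. Hence its generic fiber is dense.

The ideal of $T_A$ is the union of the ideals of the subschemes $T[S_1]\times_{S_1}\Spec A$. The fiber of $T$ over the residue field of $A$ is noetherian. So for some $S_1$ the schemes $T[S_1]\times_{S_1}\Spec A$ and $T_A$ have the same closed fiber. Then $V$ satisfies the condition on the fibers. This condition is preserved if we extend $V$ to a nontrivial valuation ring of an algebraically closed field, because the extension is flat. We thus get a witness.
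\end{proof}

\begin{thm}\label{main}
Let $S$ be quasi-compact and separated, and let $S^\circ$ be a quasi-compact open subset. Let $U$ be the complement of a relative strict normal crossings divisor in a proper smooth $S^\circ$-scheme with geometrically connected fibers. There are an admissible blow-up $S'$ and a finite partition of $S'$ into locally closed strata for which assertions (i) and (ii) of theorem~\ref{A} hold for every $\LL$.
\end{thm}
\begin{proof}
By noetherian approximation, the data come from a separated scheme $S_0$ of finite type over $\ZZ$. Suppose that the theorem holds for the blow-up of an ideal on $S_0$. The blow-up of the pullback of this ideal to $S$ maps to it, and we can pull back the strata. So we may assume that $S$ is of finite type over $\ZZ$. A composite of admissible blow-ups is an admissible blow-up, so we may also assume that $S^\circ$ is the complement of a Cartier divisor.

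Apply proposition~\ref{smooth} to each irreducible component of $S$. Let $T$ and $T^+$ be the disjoint unions of the resulting schemes, with the functor $\Pi$ on $T^+$. Every valued point of $(S,S^\circ)$ lifts to $T^+$. Let $S'$ be given by lemma~\ref{witness}. We prove the assertions for the groups $\pi(\eta)$ of all valued points. Every homomorphism below is a composite of the isomorphisms $\pi(\eta)\simeq\Pi(t)$, their inverses, and the maps $\Pi(t_1)\to\Pi(t_2)$. This gives the assertion on pro-$\LL$ completions.

\smallskip
\emph{Step 1: $\pi(\eta)$ depends only on the reduction of $\eta$ in $S'$.} Two valued points of $T$ above $(S,S^\circ)$ with the same reduction have lifts to $T^+$ with the same reduction, by conjugacy. So their groups are isomorphic. In particular, the group of a valued point of $(S,S^\circ)$ does not change when its valued field is extended.

Let $s'\in S'$, and let $v:\Spec V\to S_1$ be a witness for its image in some $S_1$. Let $\eta$ be any valued point with reduction $s'$. Lift it to $T$, hence to $T[S_1]$, and let $t\in T[S_1]$ be its reduction. There is a point above $t$ in the closed fiber of $T[S_1]\times_{S_1}\Spec V$. It is a specialization of a point of the generic fiber. So after an extension of the valued field, $v$ has a lift to $T[S_1]$ with reduction $t$. By the previous paragraph, $\pi(\eta)\simeq\pi(v)$.

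\smallskip
\emph{Step 2: the strata.} The morphism $T[S']\to S'$ is proper and surjective. Let $\xi\in S'$, and choose a closed point $\xi'$ of the fiber above $\xi$. Over some dense open subset $E$ of $\overline{\{\xi\}}$, the closure of $\xi'$ is finite and maps into a single stratum of $T$. By noetherian induction we partition $S'$ into finitely many such irreducible sets $E$. By going up, a specialization inside $E$ lifts to a specialization in $T[S']$ between points whose images in $T$ have the same type.

\smallskip
\emph{Step 3: cospecialization.} Let $\eta_1,\eta_2$ have reductions $s_1,s_2$, where $s_2$ specializes to $s_1$. Lift this to a specialization of $t'_2$ to $t'_1$ in $T[S']$, using step 2 if the two points lie in the same stratum. Lift its image in $T$ to a specialization of $t_2$ to $t_1$ in $T^+$. The preimage of $S^\circ$ is dense in $T[S']$, so $t'_i$ is the reduction of a valued point $\eta'_i$ with generic point above $S^\circ$. This point has a lift to $T^+$ with reduction $t_i$. By step 1 and proposition~\ref{smooth}, we obtain
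\[\pi(\eta_1)\simeq\pi(\eta'_1)\simeq\Pi(t_1)\longrightarrow\Pi(t_2)\simeq\pi(\eta'_2)\simeq\pi(\eta_2).\]
This homomorphism has dense image, and it is an isomorphism if $s_1$ and $s_2$ lie in the same stratum. This proves (i). For (ii), compare both points with a valued point whose reduction is the generic point of the stratum.
\end{proof}

\begin{rem}
The blow-up is necessary even if $S$ is smooth over a discrete valuation ring and $S^\circ$ is its whole generic fiber. Let $K=\overline{\mathbf F}_p((\varpi))$, $S=\Spec O_K[u]$ and $S^\circ=S_K$. Assume that $\LL$ contains a prime $\ell$. Let $U$ be the complement, in the affine line over $S^\circ$, of the divisor
\[x^{p+1}-ux+\varpi=0.\]
On this divisor the derivative is $x^p-u=-\varpi/x$, so the divisor is finite \'etale over $S^\circ$.

For $u=0$ the punctured line has good reduction after a change of scale. So do its $\LL$-covers, and $\gt(U_0)$ is compact.

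Now let $|\varpi|^{p/(p+1)}<|u|<1$. There is one root $a_0$ with $|a_0|<|u|^{1/p}$. The other roots $a_1,\dots,a_p$ satisfy $|a_i-u^{1/p}|<|u|^{1/p}$. The cover
\[y^\ell=(x-a_0)(x-a_1)/(x-a_2)\]
splits over the annulus $|a_1-a_2|<|x-a_1|<|a_1|$. It is connected over each of the two complementary discs, since each contains a totally ramified point. Its Berkovich space therefore contains a loop, and $\gt(U_u)$ is not compact. Yet $0$ and $u$ have the same reduction in $S$.
\end{rem}

\begin{rem}
The condition on the residue characteristic cannot be dropped from theorem~\ref{A} or corollary~\ref{C}. If $\LL$ is the set of all primes, the tempered fundamental group of a hyperbolic Mumford curve over $\overline{\mathbf Q}_p$ determines the metric graph of its stable reduction \cite{L3}. So the curves of genus $2$ already give infinitely many groups.
\end{rem}

\end{document}
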